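# Quantum Dynamics of a Driven Multi-component Bose-Einstein Condensate: an $Sp(2N,R)$ Estimate for All Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov dynamics of one momentum pair in a two-component condensate is a trajectory in $Sp(4,R)/U(2)$. For a static Hamiltonian, the eigenenergies decide whether it approaches the boundary. We determine how far the trajectories of all momenta move under a general time-dependent interaction. For a miscible mixture of $N$ species with arbitrary masses, in one, two or three dimensions, we prove that minus the log-fidelity per unit volume is comparable to an explicit squared Sobolev norm of the coupling matrix. The constants do not depend on the duration or shape of the protocol, and the drive need not be weak or slow. In three dimensions we deduce a criterion for bounded trajectories, the impossibility of an echo for all momenta, and the optimal scaling of a finite-time ramp.

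## I. Introduction

Scattering lengths in an atomic gas can be varied in time with Feshbach resonances. For a one-component Bose-Einstein condensate (BEC), the resulting Bogoliubov dynamics is an $SU(1,1)$ motion on the Poincaré disk [1]. Wang and He [2] extended this picture to two components and the group $Sp(4,R)$. For one momentum and a static Hamiltonian, they related the escape of the trajectory and the growth of the particle number to complex eigenenergies.

For a driven system the instantaneous eigenenergies no longer decide the outcome. Parametric resonance sends some momenta toward the boundary, while echo protocols bring selected momenta back [1,3,4]. A uniform gas contains all momenta, and they all feel the same drive. One would therefore like to know which property of the drive controls their combined motion.

Several partial answers are known. Scaling laws for slow ramps of gapless bosons were obtained in Ref. [5], and Luttinger-model ramps were optimized at weak coupling in Ref. [6]. For one field with linear dispersion, the Zakharov–Faddeev trace identities [7] give moments of $\log(1+n_k)$ exactly. Ageeva and Stepanov [8] recently used them to prove a sharp lower bound on graviton production. Bessonov and Denisov [9] proved two-sided estimates for logarithmic integrals of Dirac and canonical systems over the whole spectral line. These results do not cover a Bose mixture. Its mode equation is a non-commuting matrix pencil in $\varepsilon=k^2$, and only $\varepsilon>0$ is physical. A trace identity over the whole line cannot exclude that most of the weight lies at $\varepsilon<0$.

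In this paper we prove a two-sided estimate on the physical half-line, with the physical phase-space measure. We borrow contour deformation from Ref. [7], Schatten-norm estimates of perturbation determinants from Ref. [10], and the representation by the inverse diagonal Green function from Ref. [11]. The main new step is a positivity of the second variation at imaginary $\varepsilon$, which follows from miscibility. It allows a difference-quotient argument with no smallness assumption.

Section II introduces the model and states the result. Section III continues the dynamics to complex momentum. Section IV treats slow protocols, and Section V removes that restriction. Section VI discusses observables, and Section VII concludes.

## II. Hamiltonian and coherent state manifold

Consider a uniform mixture with masses $m_i$, condensate densities $n_i$ and contact couplings $g_{ij}(t)$, with $\hbar=1$. Put
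$$D=\mathrm{diag}(1/2m_i),\qquad G_{ij}=g_{ij}\sqrt{n_in_j},\qquad \varepsilon=k^2 .$$
After the condensate phases are removed, the pair $\pm\mathbf k$ has the Hamiltonian
$$\hat H_{\mathbf k}=\sum_{ij}\Big[(\varepsilon D+G)_{ij}\big(a^\dagger_{i,\mathbf k}a_{j,\mathbf k}+a^\dagger_{i,-\mathbf k}a_{j,-\mathbf k}\big)+G_{ij}\big(a^\dagger_{i,\mathbf k}a^\dagger_{j,-\mathbf k}+\mathrm{h.c.}\big)\Big].\tag{1}$$

A *protocol* is a real symmetric, piecewise $C^1$ function $G(t)$, with jumps allowed. It equals $G_{\rm in}$ and $G_{\rm out}$ before and after some finite interval, and obeys
$$0<g_-\le G(t)\le g_+ .\tag{2}$$
For $N=2$, positivity is the miscibility condition $g_{12}^2<g_{11}g_{22}$ with $g_{ii}>0$. The matrices at different times need not commute.

The system starts in the ground state of $G_{\rm in}$. In the quasiparticle basis of $G_{\rm out}$, each pair ends in a coherent state $|Z_k\rangle$, with $Z_k^T=Z_k$ and $Z_k^\dagger Z_k<1$. If $r_j$ are the singular values of $Z_k$, the occupation numbers are $r_j^2/(1-r_j^2)$. The pair ends in its ground state with probability $\det(1-Z_k^\dagger Z_k)$ [2]. Define
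$$\ell(k)=-\tfrac12\log\det(1-Z_k^\dagger Z_k),\qquad F=\int_0^\infty\ell(k)\,k^{d-1}dk .\tag{3}$$
The quantity $f=\int\ell\,d^dk/(2\pi)^d$, a fixed multiple of $F$, is minus the log-fidelity per unit volume. The quasiparticle density satisfies $n_{\rm ex}\ge 2f$.

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $N$, the masses and $g_\pm$. We write $x\asymp y$ if both inequalities hold. Matrix norms $|\cdot|$ are Hilbert–Schmidt norms, and $\|\cdot\|_q$ is the $L^q$ norm in time.

**Theorem.** *For $d=1,2,3$ and every protocol,*
$$F\asymp\int_{\omega\ne0}|\hat G(\omega)|^2\,\frac{|\omega|^{d+1}}{(1+|\omega|)^{d/2+2}}\,d\omega .\tag{4}$$
*In particular, $f\asymp\|\ddot G\|_{H^{-7/4}}^2$ in three dimensions.*

The right side has the form given by lowest-order perturbation theory. Thus perturbation theory predicts $f$ up to constant factors, even when resonant modes are exponentially occupied.

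## III. Quantum dynamics at complex momentum

The vector $y=D^{-1/2}(a_{\mathbf k}+a^\dagger_{-\mathbf k})$ obeys
$$\ddot y=Uy,\qquad U=-\varepsilon^2D^2-2\varepsilon W,\qquad W=D^{1/2}GD^{1/2}.\tag{5}$$
We work with $W$, which satisfies $0<w_-\le W\le w_+$, and set $\theta=w_-/4w_+$. Every auxiliary protocol below is either the constant $D^2$ or stays within $w_-/2$ of this range. All estimates therefore apply to these protocols too.

For $\mathrm{Im}\,\varepsilon>0$ let $E=U^{1/2}$ be the principal root. On $\varepsilon>0$ it becomes $-i\Omega$, where $\Omega$ is the positive Bogoliubov frequency matrix. Let $f_-$ solve (5) and equal $e^{tE_{\rm in}}$ in the far past. Let $f_+$ solve (5) and equal $e^{-tE_{\rm out}}$ in the far future. With the Wronskian $\mathcal W=f_+^T\dot f_--\dot f_+^Tf_-$, put
$$\Phi=\log\det\mathcal W-\tfrac12\log\det(4E_{\rm in}E_{\rm out}).\tag{6}$$
For $\varepsilon>0$ and late times,
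$$f_-(2\Omega_{\rm in})^{-1/2}=(2\Omega_{\rm out})^{-1/2}\big(e^{-i\Omega_{\rm out}t}\alpha+e^{i\Omega_{\rm out}t}\beta\big),$$
where $\alpha,\beta$ are the Bogoliubov matrices. Substitution gives $\mathrm{Re}\,\Phi=\log|\det\alpha|=\ell$.

Appendix A shows that $\Phi$ is analytic for $\mathrm{Im}\,\varepsilon>0$ and continues across $\varepsilon>0$. It is bounded near zero and is $O(|\varepsilon|)$ at infinity in the closed first quadrant. Every contour deformation below is made with a factor $e^{-\eta k}$. The limit $\eta\downarrow0$ is then taken by monotone convergence for each integral of $\ell$, and by dominated convergence on the deformed contour.

Put $\rho^2=|\varepsilon|+|\varepsilon|^2$ and
$$\Sigma=\{0<|\varepsilon|\le\varepsilon_1,\ \mathrm{Re}\,\varepsilon\le0\le\mathrm{Im}\,\varepsilon\}\cup i(0,\infty).$$
For a sufficiently small fixed $\varepsilon_1\le1/4$, miscibility gives on $\Sigma$
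$$\mathrm{Re}(e^{i\pi/4}U)\gtrsim\rho^2,\qquad |U|\lesssim\rho^2,\qquad \mathrm{Re}\,E\gtrsim\rho .\tag{7}$$
Here $\mathrm{Re}$ denotes the Hermitian part. For the last bound, the square root of an accretive matrix has numerical range in $|\arg z|\le\pi/4$ [12]. Being invertible, $e^{i\pi/8}E$ has zero outside its numerical range. Compactness after scaling by $\rho$ makes the bound uniform.

For a solution $y$ decaying at $-\infty$, set $J=\mathrm{Re}(e^{i\pi/4}y^\dagger\dot y)$. Then $\dot J\gtrsim|\dot y|^2+\rho^2|y|^2$, which dominates the derivative of $\rho|y|^2+|\dot y|^2/\rho$. Hence
$$\rho|y|^2+|\dot y|^2/\rho\lesssim J\le|y||\dot y| .$$
It follows that $|\dot y|\asymp\rho|y|$, $J\asymp\rho|y|^2$ and $\dot J\gtrsim\rho J$. The same argument applies backward in time. The symmetric matrices $M_\pm=\mp\dot f_\pm f_\pm^{-1}$ therefore satisfy $\mp\dot M_\pm=U-M_\pm^2$ and
$$|M_\pm|\lesssim\rho,\qquad \mathrm{Re}(e^{i\pi/4}M_\pm)\gtrsim\rho,\qquad |f_-(t')f_-(t)^{-1}|\lesssim e^{-c\rho(t-t')}\quad(t'\le t).\tag{8}$$

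Suppose $\dot x=-M_-x-xM'+r$, with $x=0$ in the far past. Let $M'$ either be the matrix $M_-$ of another protocol or satisfy $\mathrm{Re}\,M'\gtrsim\rho$. Variation of constants and Young's inequality give $\|x\|_2\lesssim\|r\|_2/\rho$. In particular, for two protocols with the same end values,
$$\|M_\pm[W]-M_\pm[W']\|_2\lesssim|\varepsilon|\rho^{-1}\|W-W'\|_2 .\tag{9}$$

## IV. Slow protocols and the phonon regime

In this section $W$ is smooth. Integration by parts gives $\|\dot W\|_4^2\lesssim\|\ddot W\|_2$, which we use repeatedly. Define $B_0$ by $EB_0+B_0E=\dot E$. By (7),
$$|B_0|\lesssim|\dot W|,\qquad |\dot B_0|\lesssim|\ddot W|+|\dot W|^2 .$$
The difference $x=M_--(E-B_0)$ obeys the preceding linear equation with $M'=E-B_0$ and $r=\dot B_0-B_0^2$. Hence there is $c_0>0$ such that, on $\Sigma$,
$$\|\dot W\|_\infty\le c_0\rho\quad\Longrightarrow\quad\|M_\pm-(E\pm B_0)\|_2\lesssim\rho^{-1}\|\ddot W\|_2 .\tag{10}$$
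We call $W$ *slow* if $\|\dot W\|_\infty\le c_0\sqrt{\varepsilon_1}$.

### A. Exact identities

Put $H=(M_++M_-)/2$, $B=(M_+-M_-)/2$ and $v=H-E$. The Riccati equations become
$$\dot H=HB+BH,\qquad H^2-E^2=\dot B-B^2 .\tag{11}$$
Let $W$ vary only in $[0,T]$, and subtract the adiabatic phase:
$$A=\Phi-\int_0^T\mathrm{tr}E\,dt+T\,\mathrm{tr}E_{\rm out}.$$
Then $\mathrm{Re}\,A=\ell$ for $\varepsilon>0$. On $\Sigma$, Eq. (A1) and $\partial_t\log\det H=2\,\mathrm{tr}B$ give
$$A=\int\mathrm{tr}(M_--E)\,dt+\tfrac12\log\frac{\det E_{\rm out}}{\det E_{\rm in}}=\int\mathrm{tr}\,v\,dt .$$

Insert $2\,\mathrm{tr}\,v=\mathrm{tr}E^{-1}(H^2-E^2-v^2)$, use (11), and integrate by parts with $\partial_tE^{-1}=-E^{-1}B_0-B_0E^{-1}$. This yields
$$A-A_1=-\tfrac12\int\mathrm{tr}E^{-1}\big[(B-B_0)^2+v^2\big]dt,\qquad A_1=\tfrac12\int\mathrm{tr}E^{-1}B_0^2\,dt .\tag{12}$$
The function $A_1$ is purely imaginary for $\varepsilon>0$ and has at most a simple pole at $k=0$. Both $A$ and $A_1$ are real on $[-\varepsilon_1,0)$.

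Let a prime denote $\partial_\varepsilon$. Equation (11) gives
$$\partial_t\,\mathrm{tr}(H^{-1}B')=2\,\mathrm{tr}H'-\mathrm{tr}(H^{-1}U').$$
Since $B'$ vanishes at both infinities, $2A'=\int\mathrm{tr}(H^{-1}-E^{-1})U'\,dt$. Using $\varepsilon U'=U-\varepsilon^2D^2$, we obtain
$$(2\varepsilon\partial_\varepsilon+1)A=\int\mathrm{tr}(H^{-1}v^2)\,dt-\varepsilon^2\int\mathrm{tr}D^2(H^{-1}-E^{-1})\,dt .\tag{13}$$

### B. Momentum integrals

Define
$$F^\sharp=\int_0^\infty\ell\,k^2(1+k^2)^{(d-3)/2}dk,\qquad S_\kappa=\int_0^\infty\frac{\ell\,k^2\,dk}{(k^2+\kappa^2)^2}.$$
For $\kappa\le1$ we have $S_\kappa\lesssim\kappa^{-4}F^\sharp$. We also write $\langle m\rangle=\int_{\omega\neq0}m(\omega)|\hat W(\omega)|^2d\omega$.

Let $W$ be slow, and replace $\ell$ by $\mathrm{Re}(A-A_1)$ in these integrals. Deform the contour to run from $k=0$ to $k=i\sqrt{\varepsilon_1}$. Continue along the path $\gamma$ that follows $|\varepsilon|=\varepsilon_1$ to $\varepsilon=i\varepsilon_1$ and then goes to $i\infty$. The first segment contributes no real part, except at poles. On $\gamma$, Eqs. (10) and (12) give $|A-A_1|\lesssim|\varepsilon|^{-3}\|\ddot W\|_2^2$. Therefore
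$$F^\sharp\lesssim\|\ddot W\|_2^2 .\tag{14}$$
For $\kappa\le\sqrt{\varepsilon_1}/2$, the half residue at $k=i\kappa$ gives
$$S_\kappa=\frac{\pi}{4\kappa}(2\varepsilon\partial_\varepsilon+1)(A-A_1)\Big|_{\varepsilon=-\kappa^2}+O(\|\ddot W\|_2^2).\tag{15}$$

At $\varepsilon=-\kappa^2$ all matrices are real symmetric. The matrices $h=H/\kappa$ and $h_0=E/\kappa$ are uniformly positive and bounded. Put $V=\|h-h_0\|_2$. We claim that
$$V^2\asymp\langle\min(1,\omega^4/\kappa^4)\rangle .\tag{16}$$

The cross term in $\int\mathrm{tr}(\dot B-B^2)^2dt$ is a total derivative, as in the scalar Miura identity used in Ref. [8]. Hence (11) gives $\|\dot B\|_2+\|B\|_4^2\lesssim\kappa^2V$, and then
$$\|\ddot h\|_2+\|\dot h\|_4^2\lesssim\kappa^2V .$$
Now write $2W-\kappa^2D^2=h^2+(h_0^2-h^2)$. The first term has second derivative $O(\kappa^2V)$ in $L^2$, and the second is $O(V)$ in $L^2$. Plancherel's theorem gives one direction of (16).

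For the other direction, fix a smooth even probability density $\varphi$ supported in $[-1,1]$, and set $\varphi_\mu(t)=\mu\varphi(\mu t)$. Take $W'=\varphi_{c\kappa}*W$, with $c$ small enough for (10) to apply to $W'$. Equations (9) and (10) give
$$V\lesssim\|W-W'\|_2+\kappa^{-2}\|\ddot W'\|_2 .$$
The square of each term is bounded by the right side of (16), which proves the claim.

It remains to control the last term in (13). Since $h^2-h_0^2=\kappa^{-2}(\dot B-B^2)$, a Taylor expansion gives
$$\kappa^2\,\mathrm{tr}D^2(h^{-1}-h_0^{-1})=\mathrm{tr}\,\Gamma(h)(\dot B-B^2)+O(\kappa^2|h-h_0|^2),$$
where $\Gamma(h)$ is the gradient of $X\mapsto\mathrm{tr}D^2X^{-1/2}$ at $X=h^2$. By (11), $B$ is linear in $\dot h$. After integration by parts, the first term becomes $\int g_h(\dot h,\dot h)\,dt$ for a smooth field $g$ of quadratic forms.

Replace $h$ by $h_0$ along the straight segment between them. The first variation of this action bounds the change by
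$$CV\big(\|\ddot h\|_2+\|\dot h\|_4^2+\|\ddot h_0\|_2+\|\dot h_0\|_4^2\big)\lesssim\kappa^2V^2+V\|\ddot W\|_2 .$$
Thus (15) becomes
$$S_\kappa=\frac{\pi}{4\kappa}\int\mathrm{tr}(H^{-1}v^2)\,dt+\mathcal L[W]+O\big(\kappa^2V^2+V\|\ddot W\|_2+\|\ddot W\|_2^2\big).$$
Here $\mathcal L$ collects $A_1$ and the action of $h_0$. It is the time integral of a quadratic form in $\dot W$, with coefficients depending on $W$ and $\kappa$.

Apply this formula to $W(t/\lambda)$, with $\kappa$ fixed and $\lambda\to\infty$. The term $\mathcal L$ scales as $\lambda^{-1}$. Every other term is $O(\lambda^{-3})$ by (14) and (16). Hence $\mathcal L=0$. The first term is $\asymp V^2$, so there is a fixed $\kappa_0\le\sqrt{\varepsilon_1}/2$ such that
$$S_\kappa+\|\ddot W\|_2^2\asymp\langle\min(1,\omega^4/\kappa^4)\rangle+\|\ddot W\|_2^2\qquad(\kappa\le\kappa_0).\tag{17}$$

## V. General protocols and the second variation

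Let $W$ now be any protocol. We use the finite quantities
$$\mathcal M=\Big\langle\frac{\omega^4}{(1+|\omega|)^{5-d/2}}\Big\rangle,\qquad Y=\Big\langle\frac{\omega^4}{(1+|\omega|)^6}\Big\rangle,\qquad X_\kappa=\Big\langle\frac{\min(1,\omega^4/\kappa^4)}{(1+|\omega|)^2}\Big\rangle .$$
Note that $Y\le\mathcal M$.

On $\varepsilon=is$, let $R=(p^2+U)^{-1}$ with $p=-i\partial_t$. A compactly supported variation gives $\delta\mathcal W=\int f_+^T\,\delta U\,f_-\,dt$. Since $R(t,t)=f_-\mathcal W^{-1}f_+^T$, we have $\delta\Phi=\mathrm{Tr}(R\,\delta U)$. The second variation in the directions $a,b$ is therefore
$$\Phi''(a,b)=4s^2\,\mathrm{Tr}(RaRb).\tag{18}$$
Put $\Lambda=(p^2+\rho^2)^{1/2}$, and let $[a]_q$ be the Schatten $q$-norm of $\Lambda^{-1}a\Lambda^{-1}$. Equation (7) gives $\|\Lambda R\Lambda\|\lesssim1$. Consequently
$$|\mathrm{Tr}(RaRb)|\lesssim[a]_2[b]_2,\qquad [a]_2^2\asymp\frac1\rho\int\frac{|\hat a|^2\,d\omega}{\omega^2+\rho^2}.\tag{19}$$
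We compute second differences of momentum integrals by rotating the contour to $\varepsilon=is$ and inserting (18).

### A. Comparison with a slow protocol

Fix $\mu$ small enough that $\tilde W=\varphi_\mu*W$ is slow, and put $\Delta=W-\tilde W$. Then
$$\|\ddot{\tilde W}\|_2^2\lesssim Y,\qquad |\hat\Delta|^2\asymp\min(\omega^4,1)|\hat W|^2 .$$

Let $I(\tau)\ge0$ be a momentum integral of $\ell[\tilde W+\tau\Delta]$, for $-\theta\le\tau\le1+\theta$. Suppose its second divided differences equal $\beta+O(\delta)$, with $\beta\ge0$. The triples $(-\theta,0,1)$, $(0,1,1+\theta)$ and $(0,\frac12,1)$ then give, respectively,
$$I(1)\lesssim I(0)+\beta+\delta,\qquad I(0)\lesssim I(1)+\beta+\delta,\qquad \beta\lesssim I(0)+I(1)+\delta .\tag{20}$$
Applied before removing $e^{-\eta k}$, the first inequality also proves that $I(1)$ is finite when $I(0)$ is.

First take $I=F^\sharp$. Let $R_0$ be the resolvent of the constant protocol $D^2$. Its kernel is diagonal, with entries $ie^{i\Omega_j|t-t'|}/2\Omega_j$, where $\Omega_j=D_{jj}\sqrt{\varepsilon^2+2\varepsilon}$. The function $\Phi_2=-2\varepsilon^2\mathrm{Tr}(R_0\Delta R_0\Delta)$ is analytic and bounded in the first quadrant. For $\varepsilon>0$,
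$$\mathrm{Re}\,\Phi_2=\sum_{ij}\frac{\varepsilon^2}{2\Omega_i\Omega_j}\big|\hat\Delta_{ij}(\Omega_i+\Omega_j)\big|^2 .$$
Let $\beta$ be its integral with the weight of $F^\sharp$. A change of variable gives
$$\beta\asymp\int|\hat\Delta|^2\omega^4(1+|\omega|)^{d/2-5}d\omega,\qquad\text{so}\qquad \beta\lesssim\mathcal M\lesssim\beta+Y .$$

The resolvent identity gives $\|\Lambda(R-R_0)\Lambda\|\lesssim s/\rho^2$. By (19), we may take
$$\delta=\int d\omega\,|\hat\Delta|^2\int_0^\infty\frac{s^{d/2+2}\,ds}{\rho^3(\omega^2+\rho^2)}\lesssim\Big\langle\frac{\omega^4}{(1+|\omega|)^{6-d/2}}\Big\rangle .$$
This is at most an arbitrarily small multiple of $\mathcal M$ plus a multiple of $Y$. Since $I(0)\lesssim Y$ by (14), Eq. (20) yields
$$F^\sharp\lesssim\mathcal M\lesssim F^\sharp+Y .\tag{21}$$

Next take $I=S_\kappa$ and $\beta=0$. Now (19) permits
$$\delta=\int d\omega\,|\hat\Delta|^2\int_0^\infty\frac{s^{5/2}\,ds}{(s+\kappa^2)^2\rho\,(\omega^2+\rho^2)}\lesssim\log(1/\kappa)\int\frac{|\hat\Delta|^2d\omega}{(1+|\omega|)^{3/2}}\lesssim\log(1/\kappa)\,\mathcal M .$$
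Combining (20) with (17) for $\tilde W$ gives, for $\kappa\le\kappa_0$,
$$X_\kappa\lesssim S_\kappa+\log(1/\kappa)\,\mathcal M,\qquad S_\kappa\lesssim X_\kappa+\log(1/\kappa)\,\mathcal M .\tag{22}$$

### B. Positivity from miscibility

We still have to bound $Y$, which describes frequencies comparable to the interaction energy. Consider
$$T_\kappa=\int_0^\infty\frac{\ell\,\varepsilon\,d\varepsilon}{(\varepsilon+\kappa^2)^3}\lesssim\kappa^{-6}F^\sharp .$$
Its second variation is
$$\mathcal Q(a,b)=-\mathrm{Re}\int_0^\infty\frac{\Phi''(a,b)\,s\,ds}{(\kappa^2+is)^3}.$$

Write $R=P+iQ$ with $P,Q$ self-adjoint, and put $K=p^2+s^2D^2$. Since $R^{-1}=K-2isW$,
$$P=(K+4s^2WK^{-1}W)^{-1}\ge0,\qquad Q=2s\,RWR^\dagger\ge0 .$$
Hence $\mathrm{Im}\,\Phi''(a,a)=8s^2\,\mathrm{Tr}(PaQa)\ge0$ at every protocol. For $1\le s\le2$ we also have $P\gtrsim(p^2+1)^{-1}$ and $Q\gtrsim(p^2+1)^{-2}$. On that interval,
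$$\mathrm{Im}\,\Phi''(a,a)\gtrsim\int\frac{|\hat a|^2\,d\omega}{1+\omega^2}.$$

Now use
$$-\frac{s}{(\kappa^2+is)^3}=-\frac{is}{(\kappa^2+s)^3}+O\Big(\frac{\kappa^2}{(\kappa^2+s)^3}\Big).$$
The first term selects the positive imaginary part. For the remainder, use (19) together with
$$\frac1{\omega^2+\rho^2}\le\frac{1+\kappa^2/s}{\omega^2+\kappa^2},\qquad \int_0^\infty\frac{\kappa^2s^{1/2}\,ds}{(\kappa^2+s)^2}=\frac{\pi\kappa}2 .$$
The result is
$$\mathcal Q(a,a)\ge c\int\frac{|\hat a|^2d\omega}{1+\omega^2}-C\kappa\int\frac{|\hat a|^2d\omega}{\omega^2+\kappa^2}.\tag{23}$$

Set $\nu=\kappa^2$ and split $W=z+u$, where $z=\varphi_\nu*W$. For $0\le\sigma\le1$, let the subscript $\sigma$ denote a time shift, and put
$$a=u_\sigma-u,\qquad b=z_\sigma-z .$$
Then $|\hat a|^2\lesssim\min(\omega^2,1)|\hat u|^2$ and $\|u\|_{H^{-1}}^2\asymp X_\nu$. The last term of (23) is therefore $O(\kappa X_\nu)$.

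Consider the parallelogram with vertices $W$, $W+\theta a$, $W_\sigma-\theta a$ and $W_\sigma$. All its points stay within $w_-/2$ of the range $[w_-,w_+]$. Appendix B proves that, at each of them,
$$|\mathcal Q(a,b)|\lesssim(\nu/\kappa)X_\nu=\kappa X_\nu .\tag{24}$$
The mixed second difference
$$T_\kappa[W]+T_\kappa[W_\sigma]-T_\kappa[W+\theta a]-T_\kappa[W_\sigma-\theta a]$$
equals the average of $\mathcal Q(\theta a,(1-\theta)a+b)$ over the parallelogram. It is at most $2T_\kappa[W]$, because $T_\kappa$ is nonnegative and invariant under time shifts.

Insert (23) and (24), and average over $\sigma$. We obtain
$$\Big\langle\frac{\min(\omega^2,1)\min(1,\omega^4/\nu^4)}{1+\omega^2}\Big\rangle\lesssim T_\kappa+\kappa X_\nu .$$
The left side controls the part of $Y$ with $|\omega|\ge\nu$. The remaining part is $O(\nu^4X_\nu)$. Thus
$$Y\lesssim\kappa^{-6}F^\sharp+\kappa X_{\kappa^2}.\tag{25}$$

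### C. Completion of the proof

Combine (21), (25), and (22) at the scale $\kappa^2$. Using $S_{\kappa^2}\lesssim\kappa^{-8}F^\sharp$, we find
$$\mathcal M\lesssim\kappa^{-7}F^\sharp+\kappa\log(1/\kappa)\,\mathcal M .$$
A sufficiently small fixed $\kappa$ absorbs the last term. Hence $F^\sharp\asymp\mathcal M$, which is (4) for $d=3$.

For $d=1,2$, direct integration of the weights gives
$$F\asymp F^\sharp+\int_0^{\kappa_0}\kappa^dS_\kappa\,d\kappa,$$
$$\Big\langle\frac{|\omega|^{d+1}}{(1+|\omega|)^{d/2+2}}\Big\rangle\asymp\mathcal M+\int_0^{\kappa_0}\kappa^dX_\kappa\,d\kappa .$$
The right sides are comparable by (22) and $F^\sharp\asymp\mathcal M$. This proves the theorem. ∎

## VI. Dynamics of observables

We now take $d=3$. We use the standard localization property [13]: for a smooth partition of unity $\chi_n$ made of translates of one compactly supported function,
$$\|u\|_{H^r}^2\asymp\sum_n\|\chi_nu\|_{H^r}^2 .\tag{26}$$

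### A. Behavior of the trajectories

Let $G$ be locally piecewise $C^1$ and satisfy (2) on $[0,\infty)$. As in Ref. [2], start from the fully condensed state $Z=0$, and let $r_j(k,t)$ be the polar radii in the bare basis. Define
$$L(t)=\int d^3k\sum_j\log\frac1{1-r_j(k,t)^2}.$$
Let $G^t$ equal $G$ on $[0,t]$, extended by its end values. Then
$$1+L(t)\asymp1+\|\ddot G^t\|_{H^{-7/4}}^2 .\tag{27}$$

To prove this, let $\xi$ and $\xi'$ be the logarithms of the operator norms of the evolution matrix in the bare and quasiparticle bases. The two integrands are comparable to $\min(\xi,\xi^2)$ and $\min(\xi',\xi'^2)$. The changes of basis are static Bogoliubov transformations, so
$$|\xi-\xi'|\lesssim\xi_0=\log(1+k^{-2}).$$
Since $\int\min(\xi_0,\xi_0^2)\,d^3k<\infty$, the theorem gives (27).

Equation (27) extends the stability criterion of Ref. [2] to time-dependent drives, in momentum-integrated form. It says that $L$ stays bounded exactly when $\sup_t\|\ddot G^t\|_{H^{-7/4}}<\infty$. All instantaneous eigenenergies are real here, so they cannot distinguish the two cases.

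For example, (26) shows that a nonconstant periodic drive has $L(t)\asymp t$ at late times. For an admissible drive
$$G=G_0+G_1\sin\big((1+t)^\beta\big),\qquad G_1\neq0,\quad 0<\beta<1,$$
it shows that $L$ is bounded exactly when $\int^\infty t^{4\beta-4}dt<\infty$, that is, when $\beta<3/4$.

### B. No echo for all momenta

Let a protocol consist of stages $G^{(1)},\dots,G^{(m)}$, separated by pauses of length at least $\tau_0$ during which $G$ is constant. Regard each stage as a protocol by extending its end values. Then $\ddot G=\sum_j\ddot G^{(j)}$, with separated supports. Choosing the supports in (26) shorter than $\tau_0$ gives
$$f[G]\asymp\sum_{j=1}^m f[G^{(j)}].\tag{28}$$
The constants now also depend on $\tau_0$, but not on $m$ or on the stages.

In particular, $n_{\rm ex}[G]\ge c\,f[G^{(1)}]$. After a pause, no admissible continuation can reduce $f$ by more than a fixed factor, however long it lasts. The echoes of Refs. [1,3,4] act on selected momenta. Within the class (2), they cannot be extended to the whole gas.

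### C. Optimal ramps

Among all protocols joining $G_{\rm in}$ to $G_{\rm out}$ within a time $T\ge1$,
$$\inf f\asymp|G_{\rm out}-G_{\rm in}|^2\,T^{-3}.\tag{29}$$
A smooth interpolation rescaled to $[0,T]$ gives the upper bound. For the lower bound, let $\chi$ be a smooth cutoff equal to one near $[0,1]$. Then
$$G_{\rm out}-G_{\rm in}=-\int t\,\chi(t/T)\,\ddot G\,dt,\qquad \|t\chi(t/T)\|_{H^{7/4}}\lesssim T^{3/2},$$
and duality proves the claim. The same power appears for a single relativistic field in Ref. [8]. Equation (29) establishes it for a dispersive mixture, over all admissible matrix-valued ramps.

## VII. Conclusion

We have bounded the momentum-integrated motion in $Sp(2N,R)/U(N)$ from above and below by one explicit norm of the drive. The estimate holds for any number of species, any masses, and protocols of any duration. It gives a criterion for bounded trajectories, additivity of separated pulses up to constants, and the optimal scaling of a ramp.

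The result concerns the Bogoliubov Hamiltonian of an infinite uniform gas. It does not control collisions between quasiparticles or finite-size revivals, and it excludes Rabi and spin-orbit coupling. The constants are not optimized, and we do not control them as $g_-\to0$. Protocols that cross the miscibility threshold are not covered, because the positivity of $Q$ is then lost.

## Appendix A: Analytic properties of $\Phi$

Write $y=D^{-1/2}(\psi_1+\psi_2)$ and $\dot y=-i\varepsilon D^{1/2}(\psi_1-\psi_2)$. Equation (5) becomes
$$i\dot\psi_1=(\varepsilon D+G)\psi_1+G\psi_2,\qquad i\dot\psi_2=-G\psi_1-(\varepsilon D+G)\psi_2 .$$
For $\mathrm{Im}\,\varepsilon\ge0$, the quantity $j=|\psi_1|^2-|\psi_2|^2$ obeys
$$\partial_tj=2\,\mathrm{Im}\,\varepsilon\,(\psi_1^\dagger D\psi_1+\psi_2^\dagger D\psi_2)\ge0,\qquad \partial_t|\psi_2|^2\le2g_+|\psi_1||\psi_2| .$$
On nonzero solutions in the span of $f_-$ we have $j>0$. For $\mathrm{Im}\,\varepsilon>0$ this follows from decay at $-\infty$, and for $\varepsilon>0$ from the positive-frequency initial data. Hence $\psi_2=\zeta\psi_1$ for a matrix with $\|\zeta\|<1$, and
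$$iM_-/\varepsilon=D^{1/2}(1-\zeta)(1+\zeta)^{-1}D^{1/2}$$
has positive real part. The static case gives the same property for $iE/\varepsilon$.

If $W$ varies only in $[0,T]$, evaluating the Wronskian at $T$ gives
$$\Phi=\int_0^T\mathrm{tr}M_-\,dt-T\,\mathrm{tr}E_{\rm out}+\log\det\big(M_-(T)+E_{\rm out}\big)-\tfrac12\log\det(4E_{\rm in}E_{\rm out}).\tag{A1}$$
After factoring $-i\varepsilon$ out of each matrix, we take principal matrix logarithms. This defines a branch that is analytic in $\varepsilon$ and continuous in $W$. By (8), it also extends across $[-\varepsilon_1,0)$.

Near $k=0$, the matrix $E/k$ is analytic and tends to $-i\sqrt{2W}$. Also $\mathcal W=E_{\rm in}+E_{\rm out}+O(k^2)$. Thus $\Phi$ is bounded there.

At large $|\varepsilon|$, the initial data satisfy $|\psi_2|\le|\psi_1|/2$. The preceding inequalities give
$$\partial_t(|\psi_2|^2/j)\le g_+(1+2|\psi_2|^2/j).$$
Hence $\|\zeta\|$ is bounded away from one on $[0,T]$, uniformly in large $\varepsilon$. Equation (A1) gives $\Phi=O(|\varepsilon|)$. This constant depends on $T$, but it is used only to discard arcs at infinity.

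## Appendix B: Estimate of the mixed term

We prove (24). Write $X=X_\nu$. We have $\|\ddot z\|_2^2\lesssim\nu^4X$ and $\|\dot z\|_\infty\lesssim\nu$. Together with $\|\dot z\|_4^2\lesssim\|\ddot z\|_2$, these give
$$\|b\|_\infty\lesssim\nu,\qquad \|b-b_\sigma\|_2+\|b\|_4^2\lesssim\nu^2\sqrt X .$$
We use (19) and the Kato–Seiler–Simon inequality [14], which bounds the Schatten 8-norm of $f(t)g(p)$ by $C\|f\|_8\|g\|_8$. They yield
$$[u]_2\lesssim\rho^{-1/2}(1+\rho^{-1})\sqrt X,\qquad [b-b_\sigma]_2\lesssim\rho^{-3/2}\nu^2\sqrt X,$$
$$[b]_\infty\lesssim\rho^{-2}\nu,\qquad [b]_4^2\lesssim\rho^{-7/2}\nu^2\sqrt X .$$

Let $W^*$ be a point of the parallelogram. Let $R$ and $R_\sigma$ be the resolvents of $W^*$ and $W^*_\sigma$. Translation invariance of the trace gives
$$\mathrm{Tr}(RaRb)=\mathrm{Tr}\big(Ru_\sigma R(b-b_\sigma)\big)+\mathrm{Tr}(Ru_\sigma Rb_\sigma)-\mathrm{Tr}(R_\sigma u_\sigma R_\sigma b_\sigma).$$
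In the last difference use $R-R_\sigma=2isR(W^*-W^*_\sigma)R_\sigma$. The function $W^*-W^*_\sigma$ is a combination of a bounded number of translates of $u$ and $b$, with bounded coefficients. Hölder's inequality for Schatten norms gives
$$|\mathrm{Tr}(RaRb)|\lesssim[u]_2[b-b_\sigma]_2+s\,[u]_2\big([u]_2[b]_\infty+[b]_4^2\big)\lesssim\nu X\,s^{-3/2}.$$
The last step uses $\rho\asymp\sqrt s$ for $s\le1$ and $\rho\asymp s$ for $s\ge1$. Finally,
$$|\mathcal Q(a,b)|\lesssim\nu X\int_0^\infty\frac{s^{3/2}\,ds}{(\kappa^2+s)^3}\lesssim\frac\nu\kappa X .$$

## References

1. C. Lyu, C. Lv and Q. Zhou, *Geometrizing quantum dynamics of a Bose-Einstein condensate*, arXiv:2005.04815.
2. C.-Y. Wang and Y. He, *The quantum dynamics of two-component Bose-Einstein condensate: an Sp(4,R) symmetry approach*, arXiv:2109.03136.
3. Y.-Y. Chen, P. Zhang, W. Zheng, Z. Wu and H. Zhai, *Many-body echo*, arXiv:1909.05183.
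4. C.-Y. Wang, *Quantum echo in two-component Bose-Einstein condensates*, arXiv:2312.11910.
5. A. Polkovnikov and V. Gritsev, *Breakdown of the adiabatic limit in low dimensional gapless systems*, arXiv:0706.0212.
6. Á. Bácsi, M. Haque and B. Dóra, *Optimal protocols for finite-duration quantum quenches in the Luttinger model*, arXiv:1902.09320.
7. V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).
8. Y. A. Ageeva and M. A. Stepanov, *Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production*, arXiv:2612.00124.
9. R. V. Bessonov and S. A. Denisov, *De Branges canonical systems with finite logarithmic integral*, arXiv:1903.05622; *Sobolev norms of L²-solutions to NLS*, arXiv:2211.07051.
10. R. Killip, M. Vişan and X. Zhang, *Low regularity conservation laws for integrable PDE*, arXiv:1708.05362. See also H. Koch and D. Tataru, *Conserved energies for the cubic NLS in 1-d*, arXiv:1607.02534.
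11. R. Killip and M. Vişan, *KdV is well-posed in H⁻¹*, Ann. of Math. **190**, 249 (2019).
12. T. Kato, *Perturbation Theory for Linear Operators* (Springer), Theorem V.3.35.
13. H. Triebel, *Theory of Function Spaces II* (Birkhäuser), Sec. 2.4.7.
14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS), Theorem 4.1.
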